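\documentclass[11pt, leqno]{article}
\usepackage{a4, indentfirst, amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\theoremstyle{plain}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large{\bf Nonexistence of periodic solutions for nonlinear wave equations \\ under Landesman--Lazer conditions}}\\[10mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the forced string equation $u_{tt}-u_{xx}+g(u)=h(t,x)$ on $(0,\pi)$, with fixed ends and period $2\pi$. By theorems of Brezis--Nirenberg and Bahri--Brezis, Landesman--Lazer conditions yield a periodic solution when $g$ is nondecreasing. We prove that monotonicity can neither be omitted nor relaxed to $g'\ge-\varepsilon$. After an arbitrarily small smooth change of $g$ near the origin, there is an arbitrarily small bounded forcing term for which no periodic weak solution exists, even in $L^1$. Thus the Landesman--Lazer theorem is false for the wave equation. It also follows that the range of a nonresonant asymptotically linear wave operator, which is dense in $L^2$ by theorems of Willem and Hofer, need not be the whole space.
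\end{abstract}

\section{Introduction}

The subject of this paper is the periodic problem
\begin{equation}\label{W}
\left\{\begin{array}{ll}
u_{tt}-u_{xx}+g(u)=h(t,x), & \qquad t\in\R,\ x\in(0,\pi)\\
u(t,0)=u(t,\pi)=0, & \qquad t\in\R\\
u(t+2\pi,x)=u(t,x), & \qquad t\in\R,\ x\in(0,\pi),
\end{array}\right.
\end{equation}
where $g\colon\R\to\R$ is continuous and $h$ is $2\pi$-periodic in time. It is an evolution equation $\dot U=-AU+F(t,U)$ at resonance. Every free vibration of the string has period $2\pi$, so the kernel of $\Box=\partial_t^2-\partial_x^2$ is infinite dimensional. If $g$ has finite limits $g_\pm$ at $\pm\infty$, the natural solvability condition is that of Landesman and Lazer \cite{LL}:
\begin{equation}\label{LL}
\iint_{\{v>0\}}(g_+-h)\,v\,dxdt+\iint_{\{v<0\}}(g_--h)\,v\,dxdt>0\qquad\text{for}\quad v\in\mathrm{Ker}\,\Box\setminus\{0\}.
\end{equation}

For a class of equations in which $-A$ generates a compact semigroup, Kokocki \cite{Kok} proved that conditions of this type make the fixed point index of the translation along trajectories operator nonzero, and hence give a periodic solution. Related results hold for damped hyperbolic equations \cite{Cw} and for parabolic equations on $\R^N$ \cite{CL}. In all of them the kernel is finite dimensional and the nonlinearity need not be monotone. For (\ref{W}), beginning with Rabinowitz \cite{Rab}, monotonicity has served as the substitute for compactness. By the work of Brezis and Nirenberg \cite{BN1}, \cite{BN2} and of Bahri and Brezis \cite{BB} (see also \cite{Br}), problem (\ref{W}) has a bounded weak solution if $g$ is nondecreasing, $|g(y)|\le\gamma|y|+C$ with $\gamma<3$, and $h\in L^\infty$ satisfies
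\begin{equation}\label{BB}
g(-\infty)<\operatorname{ess\,inf}h\le\operatorname{ess\,sup}h<g(+\infty).
\end{equation}

The \emph{a priori} bounds behind this theorem do not need monotonicity, which is used to pass to a weak limit. Much work has therefore gone into removing it. Willem \cite{Wi} and Hofer \cite{Ho} proved that if $g$ is globally Lipschitz, $g(y)-\lambda y$ is bounded and $-\lambda$ is not an eigenvalue of $\Box$, then (\ref{W}) is solvable for a dense set of $h\in L^2$. Coron \cite{Co} treated forcing terms with a symmetry that eliminates the kernel, and Berti and Biasco \cite{BeBi} treated a class of small nonlinearities. Castro and his collaborators obtained solutions for several classes of large forcing terms; see \cite{CU}, \cite{CCD}, \cite{CCDS2} and the survey \cite{CCDS}. The closest negative result is due to Caicedo and Castro \cite{CC}, who found a nonresonant periodic problem for a semilinear wave equation without \emph{continuous} solutions. As far as we know, it has remained undecided whether (\ref{LL}) gives a weak solution for general $g$, and whether the dense set of Willem and Hofer is always the whole of $L^2$.

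We answer both questions in the negative. Let $g_0$ be any smooth nondecreasing function with $0<g_0(y)/y\le\gamma<3$ for $y\ne0$, for instance $g_0(y)=\arctan y$ or $g_0(y)=y$. Theorem \ref{th-main} provides, for every $\varepsilon>0$, a smooth $g$ which equals $g_0$ outside $(-\varepsilon,\varepsilon)$, and a forcing term $h$, such that
\begin{equation}\label{small}
\|g-g_0\|_\infty\le\varepsilon,\qquad g'\ge-\varepsilon,\qquad \|h\|_\infty\le\varepsilon,
\end{equation}
and (\ref{W}) has no weak solution in $L^1$.

The obstruction is of the kind found by Young \cite{Yo} in the calculus of variations. The equation requires a travelling wave $p(t+x)$ to take the values $1$ and $-1$ in equal proportions on every portion of a certain Cantor set of positive measure, and no measurable function does this. The difficulty is that all solutions must be excluded, and not only the minimizers of some functional. In Section 2 we show that a single function $g$ can imitate different nonlinearities on different characteristic rectangles. In Section 3 we use this freedom to reduce (\ref{W}) to a Goursat problem with side conditions. In Section 4 we construct such a problem without solutions, using Liouville's formula \cite{Li} for the equation $u_{rs}=\pm e^u$. Section 5 contains the answers to the two questions above.

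\emph{Notation and terminology.} We put $\T:=\R/2\pi\mathbb{Z}$ and $\Omega:=\T\times(0,\pi)$. For $v,F\in L^1(\Omega)$, the equation $\Box v+F=0$ means that $\iint(v\,\Box\varphi+F\varphi)=0$ for every $\varphi\in C^2(\overline\Omega)$ vanishing at $x=0$ and $x=\pi$. A \emph{weak solution} of (\ref{W}) is a function $u\in L^1(\Omega)$ with $\Box u+g(u)-h=0$ in this sense. Relations between measurable functions, as well as their suprema and oscillations, are understood up to null sets. We write $|V|$ for the measure of a set and $\one_V$ for its indicator. We fix a smooth function $\psi$ with $\psi=0$ on $(-\infty,0]$, $\psi=1$ on $[1,+\infty)$ and $0\le\psi'\le2$, and we set
$$E(y):=e^{-1/y}\quad\text{for } y>0,\qquad E(y):=0\quad\text{for } y\le0.$$
The functions $E$ and $E'$ take values in $[0,1]$, and $E,E',E''$ are nondecreasing on $(-\infty,1/5]$.

\section{The wave operator in characteristic coordinates}

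The map $(t,x)\mapsto(r,s):=(t+x,t-x)$ is a bijection of $\Omega$ onto $\T^2$ with the diagonal removed, and $\Box=4\partial_r\partial_s$. In Sections 2--4, functions on $\Omega$ are written in these coordinates. The following linear facts are classical; see \cite{BCN}, \cite{Br}.

\begin{Prop}\label{prop-lin}
Every function $P(r)-P(s)$ with $P\in L^1(\T)$ solves $\Box v=0$. If $v,F\in L^1(\Omega)$ and $\Box v+F=0$, then
\begin{itemize}
\item[(a)] $\int_\T\big(F(r,s)-F(s,r)\big)\,ds=0$ for almost every $r\in\T$;
\item[(b)] $v(r,s)=P(r)-P(s)+w(r,s)$, where $P\in L^1(\T)$ and $\|w\|_\infty\le c\|F\|_1$ with an absolute constant $c$;
\item[(c)] $\iint Fv\le\frac13\iint F^2$, provided $v,F\in L^2(\Omega)$.
\end{itemize}
\end{Prop}

We refer to (a) as the \emph{balance condition}. The next lemma is a form of the \emph{a priori} estimate of \cite{BN2} and \cite{BB}. We include a proof, since we need it without monotonicity.

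\begin{Lem}\label{lem-apriori}
For any $\gamma\in(0,3)$ and $M,L,d>0$ there is $N\ge L$ with the following property. If $v\in L^1(\Omega)$ satisfies $\Box v+F=0$, where $|F|\le M+\gamma|v|$ and $F\sgn v\ge d$ on $\{|v|\ge L\}$, then $\|v\|_\infty\le N$.
\end{Lem}

\begin{proof}
Write $v$ as in Proposition \ref{prop-lin} (b), with $\int P=0$. Put $W:=\|w\|_\infty$ and $M_1:=M+d+\gamma(L+W)$. Both $F(r,s)$ and $-F(s,r)$ are bounded below by
$$d-M_1\one_{\{P(s)>P(r)-L-W\}}-\gamma\,(P(s)-P(r))_+ .$$
If $P(r)>L+W$, the balance condition therefore gives
$$2\pi d\le\frac{M_1\|P\|_1}{P(r)-L-W}+\gamma\int_\T(P(s)-P(r))_+\,ds.$$
The last integral tends to $0$ as $P(r)$ tends to $\sup P$, finite or not. Hence $\sup P\le L+W+M_1\|P\|_1/(2\pi d)$, and the same bound holds for $-P$. Since $2\pi P(r)=\int(v-w)\,ds$, it follows that $v$ is bounded, with a bound depending only on the given constants and on bounds for $\|F\|_1$ and $\|v\|_1$.

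Fix $\gamma'\in(\gamma,3)$. The assumptions imply $Fv\ge F^2/\gamma'-C$ and $Fv\ge d|v|-C$, where $C$ depends only on the given constants. Together with Proposition \ref{prop-lin} (c), the first inequality bounds $\|F\|_2$ and the second then bounds $\|v\|_1$.
\end{proof}

Let $V_1,\dots,V_n$ be a measurable partition of $\T$. A \emph{cell problem} is an equation
\begin{equation}\label{cell}
\Box v+F=0,\qquad F=G_{ij}(v)-h_1\quad\text{on}\quad V_i\times V_j,
\end{equation}
where $h_1\in L^\infty(\Omega)$ and
\begin{itemize}
\item[(C1)] the functions $G_{ij}\colon\R\to\R$ are smooth and bounded, and $G_{11}=\dots=G_{nn}$;
\item[(C2)] there are $L,d>0$ such that, for $|y|\ge L$, one has $G_{ij}'(y)\ge0$ and $(G_{ij}(y)-h_1)\sgn y\ge d$ on $V_i\times V_j$.
\end{itemize}

\begin{Th}\label{th-auto}
Let $g_0\in C^\infty(\R)$ be nondecreasing, with $0<g_0(y)/y\le\gamma<3$ for $y\neq0$, and let $\varepsilon>0$. Assume that some cell problem with $G_{ij}'\ge-\varepsilon$ for all $i,j$ has no bounded solution. Then there are $g\in C^\infty(\R)$ and $h\in L^\infty(\Omega)$ such that $g=g_0$ outside $(-\varepsilon,\varepsilon)$, (\ref{small}) holds, and (\ref{W}) has no weak solution.
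\end{Th}

\begin{proof}
Let $M$ be a bound for all $|G_{ij}|$ and for $|h_1|$, and put $M_*:=3M2^n$. Fix $\gamma'\in(\gamma,3)$, and let $N$ be given by Lemma \ref{lem-apriori} for the constants $\gamma',2M_*,L,d$. The integers $a_{ij}:=2^i-2^j$, $i\ne j$, are distinct and nonzero. By (C1) we may therefore define, for each value $a=a_{ij}$, including $a=0$,
$$\Gamma_a(y):=3Ma+G_{ij}\big(y-(2N+1)a\big).$$
The intervals $\{|y-(2N+1)a|\le N\}$, which we call windows, are disjoint. The function $\Gamma_a$ is nondecreasing on either side of its window, $|\Gamma_a|\le M_*$, and $\sup\Gamma_a<\inf\Gamma_{a'}$ for $a<a'$.

For $\lambda>0$ put $g_\lambda(y):=g_0(\lambda y)/\lambda$ and $y_1:=\varepsilon/(12\lambda)$. Take $\lambda$ so small that all the windows lie in $(-y_1,y_1)$ and
$$|g_\lambda(\pm y_1)|\ge M_*,\qquad (\gamma'-\gamma)y_1\ge\gamma'(2N+1)2^n .$$
Let $\tilde g:=\Gamma_a$ on the window of $a$, let $\tilde g$ coincide with the two extreme functions $\Gamma_a$ between the extreme windows and $\pm y_1$, and let $\tilde g:=g_\lambda$ for $|y|\ge2y_1$. On each remaining interval we have to pass from a nondecreasing function $\Gamma^-$ to a larger nondecreasing function $\Gamma^+$. We use $(1-\psi)\Gamma^-+\psi\Gamma^+$, with $\psi$ rescaled to that interval. Then $\tilde g$ is smooth, $\tilde g'\ge0$ outside the windows and $\tilde g'\ge-\varepsilon$ everywhere.

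On $V_i\times V_j$ put $u_0:=(2N+1)a_{ij}$ and $\tilde h:=3Ma_{ij}+h_1$. Then $\Box u_0=0$ and $|\tilde h|\le M_*$. Suppose that $\Box u+\tilde g(u)=\tilde h$, and let $v:=u-u_0$ and $F:=\tilde g(u)-\tilde h$. We have $|\tilde g(u)|\le M_*$ where $|u|\le y_1$, and $|\tilde g(u)|\le\gamma|u|\le\gamma'|v|$ elsewhere. Thus $|F|\le2M_*+\gamma'|v|$. Where $|v|\le N$, the function $F$ is given by (\ref{cell}). Moreover $\tilde g(u_0+y)\ge\tilde g(u_0+N)$ and $\tilde g(u_0-y)\le\tilde g(u_0-N)$ for $y\ge N$, so $F\sgn v\ge d$ wherever $|v|\ge L$. By Lemma \ref{lem-apriori}, $|v|\le N$. Hence $v$ is a bounded solution of (\ref{cell}), which is impossible.

It follows that (\ref{W}) has no weak solution for $g(y):=\lambda\tilde g(y/\lambda)$ and $h:=\lambda\tilde h$. We have $g=g_0$ for $|y|\ge\varepsilon/6$. Since $\lambda M_*\le g_0(\varepsilon/12)\le\varepsilon/4$, we also have $|h|\le\varepsilon/4$, and $|g|,|g_0|\le\varepsilon/2$ for $|y|\le\varepsilon/6$. This gives (\ref{small}).
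\end{proof}

\section{Reduction to a Goursat problem}

Let $I$ and $J$ be bounded intervals with left endpoint $0$. The sets $r=\mathrm{const}$ and $s=\mathrm{const}$ will be called \emph{rows} and \emph{columns}, respectively, and we write
$$\cT F(r,s):=\int_0^r\!\!\int_0^sF(r',s')\,ds'dr'.$$
A \emph{Goursat system} on $I\times J$ consists of finite measurable partitions of $I$ and $J$, three intervals $U_0,U_1,U_2\subset J$, and
\begin{itemize}
\item[(a)] a bounded function $f(r,s,y)$, smooth in $y\in\R$, which depends on $r$ and $s$ only through the members of the partitions containing them;
\item[(b)] a function $\rho\colon I\to\{0,1,3\}$, constant on the members of the partition;
\item[(c)] measurable functions $p_0\colon I\to[-1,1]$ and $q_0\colon J\to[-1,1]$.
\end{itemize}
Suppose that bounded measurable functions $u,p,q$ and numbers $\zeta_0,\zeta_1,\zeta_2$ satisfy
\begin{equation}\label{G}
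u=p(r)+q(s)+\sum_{k=0}^2\zeta_k\one_{U_k}(s)-\cT F,\qquad F=f(r,s,u)\qquad\text{on}\quad I\times J,
\end{equation}
and put
$$\mu(r):=\int_JF\,ds,\qquad\nu(s):=\int_IF\,dr,\qquad \bar m:=\|\mu\|_1+\|\nu\|_1,\qquad m_k:=\iint_{I\times U_k}F .$$
Given $\kappa\ge1$, we say that they form a \emph{$\kappa$-solution} of the system if
\begin{itemize}
\item[(G1)] $|q-q_0|\le\kappa(|\nu|+\bar m)$ on $J$, and $|p-p_0|\le\kappa(|\mu|+\bar m)$ on $\{\rho=0\}$;
\item[(G2)] on $\{\rho>0\}$ one has $|p|\le\rho+\kappa\bar m+\kappa/\big|\log|\mu|\big|$, the last term being $0$ where $\mu=0$, and $p\sgn\mu\le-\rho+\kappa\bar m$ where $\mu\ne0$;
\item[(G3)] $|\zeta_k|\le40$ and $\zeta_km_k\ge|m_k|$ for $k=0,1,2$.
\end{itemize}
Roughly speaking, (G1) pins the data to $p_0$ and $q_0$. Under (G2) the value $p(r)$ moves freely in $[-\rho,\rho]$, but any nonzero $\mu(r)$ drives it to an endpoint. Under (G3) the number $\zeta_k$ acts as a Lagrange multiplier for the constraint $m_k=0$.

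The next theorem realizes these conditions inside the periodic problem.

\begin{Th}\label{th-red}
Given $I$, $J$ and $\varepsilon>0$, there are $\kappa\ge1$ and $\delta_0>0$ with the following property. For every Goursat system on $I\times J$ with $|f|,|\partial_yf|\le\delta_0$, there is a cell problem with $G_{ij}'\ge-\varepsilon$ which has a bounded solution only if the system has a $\kappa$-solution.
\end{Th}

\begin{proof}
Let $\ell:=\max(|I|,|J|)+6\pi+1$ and $\theta:=1/(12\ell^2)$. In this proof $C$ denotes constants depending only on $\ell$, and $\delta_0$ is small in terms of $\ell$ and $\varepsilon$.

Take intervals $R_k^\pm$, $S_k^\pm$ of length $\pi$, for $k=0,1,2$. Form an interval $R$ by placing
$$R_0^-,\ R_1^-,\ R_2^-,\ I,\ R_2^+,\ R_1^+,\ R_0^+,\ R_*$$
one after another. Form an interval $S$ from $J$ by inserting $S_k^-$ and $S_k^+$ at the left and the right endpoint of $U_k$ (in any order, if endpoints coincide) and then appending an interval $S_*$. The lengths $|R_*|,|S_*|\ge1$ are chosen so that $|R|=|S|=\ell$. Put $R_k:=R_k^-\cup R_k^+$ and $S_k:=S_k^-\cup S_k^+$. We rescale $\T$ to length $2\ell$ and identify $R$ and $S$ with its two halves, preserving orientation. Then $\Box=(2\ell/\pi)^2\partial_r\partial_s$.

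Fix a smooth odd function $b$ with $0<b'\le1$, $|b|<4$ and $b(y)=y$ for $|y|\le3$. For $c>0$ let $b_c(y):=E(|y|-c)\sgn y$, a smooth nondecreasing function which vanishes exactly on $[-c,c]$. Extend $f$ by zero outside $I\times J$. With a number $L$ to be chosen below, our cell problem is $v_{rs}+F=0$, where
$$F=\left\{\begin{array}{ll}
b(v) & \text{on } R_k\times S_k,\ k=0,1,2,\\
\theta\,(b(v)-p_0(r)) & \text{on } \{\rho=0\}\times S_*,\\
\theta\, b_{\rho(r)}(v) & \text{on } \{\rho>0\}\times S_*,\\
\theta\,(b(v)-q_0(s)) & \text{on } R_*\times J,\\
\theta\, b(v) & \text{on } R_*\times S_*,\\
(1-\psi(|v|-L))f(r,s,v)+\delta_0b_L(v) & \text{elsewhere in } \T^2.
\end{array}\right.$$
We call the cells in the first five lines \emph{strong}. Conditions (C1) and (C2) hold. Since $\partial_vF\ge-3\delta_0$, we have $G_{ij}'\ge-\varepsilon$ for small $\delta_0$. Let $v$ be a bounded solution.

\emph{Step 1: localization.} As $|F|\le4$, we have $v=P(r)-P(s)+w$ with $|w|\le W$, where $W$ depends only on $\ell$. Let $r,r'$ belong to the same one of the sets $R_k,S_k,R_*,S_*$. Then $F(r,s)$ and $F(r',s)$ are given by the same nondecreasing function of $v$, and so are $F(s,r)$ and $F(s,r')$. One of these two functions is strictly increasing for a set of $s$ of positive measure. Hence the balance conditions at $r$ and $r'$ exclude $P(r)>P(r')+2W$, and $P$ oscillates by at most $2W$ on each of these sets.

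Outside the strong cells $|F|\le2\delta_0$. By the balance condition, the integral of $F$ along each row of $R_k\times S_k$ and of $I\times S_*$, and along each column of $R_*\times J$, is at most $C\delta_0$ in absolute value. Integrating the balance condition over $S_*$, we get the same bound for the integral over $R_*\times S_*$. On each of these domains of integration $v$ oscillates by at most $6W$, and $F\sgn v\ge\theta/e$ where $|v|\ge4$. For small $\delta_0$ it follows that $|v|\le4+6W$ on the strong cells. Therefore on each of the four groups
$$R_0\cup S_0,\qquad R_1\cup S_1,\qquad R_2\cup S_2,\qquad I\cup J\cup R_*\cup S_*$$
the function $P$ takes values in an interval of length $D$, where $D>W$ depends only on $\ell$. We choose $L:=13D$.

Enlarge these four intervals by $D$ on both sides, number the components of their union from left to right, and let $n(r)$ be the number of the component containing $P(r)$. If $n(r)=n(s)$, then $|v(r,s)|\le12D+W\le L$. If $n(r)\ne n(s)$, then $r$ and $s$ belong to different groups, so $F=\delta_0b_L(v)$, and $v$ has the sign of $n(r)-n(s)$. The balance condition gives
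$$\iint F(r,s)\,(n(r)-n(s))\,drds=0.$$
The integrand is nonnegative, so $F=0$ where $n(r)\ne n(s)$. We conclude that $F=f(r,s,v)$ on $I\times J$, and that $F=0$ outside $I\times J$ and the strong cells.

In particular $F$ is supported in $R\times S$, and its integrals along all rows and columns vanish. By Fubini's theorem the function $\cT F$, formed on $R\times S$ and extended by zero, is then a weak solution of $w_{rs}=F$. Proposition \ref{prop-lin} (b), applied to $v+\cT F$, gives
\begin{equation}\label{rep}
v=p(r)+q(s)-\cT F\qquad\text{on}\quad R\times S
\end{equation}
with bounded $p$ and $q$. Let $F_k:=F\one_{R_k\times S_k}$ and $\zeta_k:=-\iint_{R_k^-\times S_k^-}F$. The row and column integrals of $F_k$ vanish, so $\cT F_k=-\zeta_k\one_{U_k}(s)$ on $I\times J$. Since $R_*$ and $S_*$ come last, the restriction $u$ of $v$ to $I\times J$ satisfies (\ref{G}).

\emph{Step 2: condition} (G3). Clearly $|\zeta_k|\le4\pi^2<40$. The function $\cT(F-F_k)$ is constant on each of the four squares forming $R_k\times S_k$. The alternating sum of the four constants is the integral of $F$ over the rectangle enclosed by these squares. This integral equals $m_k$, because for $l\ne k$ the rectangle meets either all the rows $R_l$ or none of them. Join the four squares into $Q=(0,2\pi)^2$ and put $Q_0:=(0,\pi)^2$. With $\cT$ now formed on $Q$, (\ref{rep}) becomes
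\begin{equation}\label{amp}
v=\hat p(r)+\hat q(s)-\cT F_k-m_k\one_{Q_0},\qquad F_k=b(v)\qquad\text{on}\quad Q.
\end{equation}
The Fourier series of $F_k$ contains only the terms $e^{i(n_1r+n_2s)}$ with $n_1n_2\neq0$. Up to functions of one variable, $-\cT$ multiplies such a term by $1/(n_1n_2)\le1$. We multiply (\ref{amp}) first by $F_k$ and then by $\cos(r+s)$, and integrate. Since $\iint_{Q_0}\cos(r+s)=-4$, we obtain
$$\iint_Q(v-F_k)F_k\le m_k\zeta_k,\qquad\iint_Q(v-F_k)\cos(r+s)=4m_k.$$
As $(y-b(y))b(y)\ge3|y-b(y)|$ for all $y$, this yields $m_k\zeta_k\ge3\iint_Q|v-F_k|\ge12|m_k|$.

\emph{Step 3: conditions} (G1) \emph{and} (G2). Let $\Gamma:=(I\times S_*)\cup(R_*\times J)\cup(R_*\times S_*)$ and $N:=\iint_\Gamma|F|$. For $s\in S_*$ we have $\cT F(r,s)=-\int_0^r\int_s^\ell F$, and a similar formula holds for $r\in R_*$. Hence $|\cT F|\le N$ on $\Gamma$. The comparison made at the beginning of Step 1, applied to (\ref{rep}), shows that $q$ oscillates by at most $2N$ on $S_*$, and so does $p$ on $R_*$. Consequently $F$ oscillates by at most $6\theta N$ along each row of $I\times S_*$, along each column of $R_*\times J$, and on $R_*\times S_*$. Its integrals over these sets are $-\mu(r)$, $-\nu(s)$ and $\int_I\mu$, respectively. Therefore $N\le2\bar m+6\theta\ell^2N$, that is, $N\le4\bar m$. On the three parts of $\Gamma$ we then have, respectively,
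\begin{equation}\label{ties}
|F|\le|\mu(r)|+C\bar m,\qquad|F|\le|\nu(s)|+C\bar m,\qquad|F|\le C\bar m .
\end{equation}
These bounds are at most $C\delta_0<\theta$, so $b(v)=v$ wherever $b$ occurs in $\Gamma$. Moving a constant from $q$ to $p$, we may assume that $|q|\le N$ on $S_*$. The third bound in (\ref{ties}) gives $|p|\le C\bar m$ on $R_*$, and the first two then give (G1).

Finally, let $\rho(r)>0$. Since $|v(r,s)-p(r)|\le2N\le8\bar m$ for $s\in S_*$, there is $y$ with $|y-p(r)|\le8\bar m$ and $\theta|S_*|\,b_\rho(y)=-\mu(r)$. If $\mu(r)=0$, then $|y|\le\rho$. Otherwise $y\sgn\mu(r)<-\rho$ and, because $|\mu(r)|\le\theta^2$ for small $\delta_0$,
$$|y|=\rho+\frac1{\log(\theta|S_*|/|\mu(r)|)}\le\rho+\frac2{\big|\log|\mu(r)|\big|}.$$
This proves (G2), with $\kappa$ depending only on $\ell$.
\end{proof}

\section{Periodic problems without solutions}

The principal result of the paper reads as follows.

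\begin{Th}\label{th-main}
Let $g_0\in C^\infty(\R)$ be nondecreasing, with $0<g_0(y)/y\le\gamma<3$ for $y\ne0$. For every $\varepsilon>0$ there are $g\in C^\infty(\R)$ and $h\in L^\infty(\Omega)$ such that
$$g=g_0\ \text{ outside }(-\varepsilon,\varepsilon),\qquad\|g-g_0\|_\infty\le\varepsilon,\qquad g'\ge-\varepsilon,\qquad\|h\|_\infty\le\varepsilon,$$
and problem (\ref{W}) has no weak solution $u\in L^1(\Omega)$.
\end{Th}

It will be deduced from a statement about Goursat systems.

\begin{Th}\label{th-goursat}
There are intervals $I$ and $J$ such that, for any $\kappa\ge1$ and $\delta_0>0$, some Goursat system on $I\times J$ with $|f|,|\partial_yf|\le\delta_0$ has no $\kappa$-solution.
\end{Th}

We first describe the system. It depends on two positive parameters: $\delta$, which is small in terms of $\kappa$ and $\delta_0$, and $y_0<1/40$, which is small in terms of $\kappa$ and $\delta$. In the rest of this section, the constants $C$ and those implied by $O(\cdot)$ depend only on $\kappa$.

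\emph{The rows.} For $n\ge16$ put $\omega_n:=(\log\log n)^{1/2}$, and let $\xi_n(z):=\sgn\sin(\omega_nz)$ for $z\in(0,1)$ and $\xi_n(z):=0$ otherwise. We insert into the segment $[0,1]$ the following countable family of intervals. Those inserted at the same point are placed in the order of a fixed enumeration.
\begin{itemize}
\item At each point of $[0,1]$ where $\xi_n$ has a jump, of size $c\in\{\pm1,\pm2\}$, we insert an interval of length $|c|n^{-2}$ and put $\sigma:=\sgn c$ on it. The union of these intervals is $M_n$, and $M:=\bigcup_nM_n$.
\item For $j=1,2$ and $i\ge1$, we insert an interval of length $2^{-i}$ at the $i$-th rational point of $[0,1]$. For fixed $j$, the union of these intervals is $D_j$.
\end{itemize}
The result is a bounded interval $Z$, in which $K:=Z\setminus(M\cup D_1\cup D_2)$ has measure $1$. Let $I$ consist of $I_1,I_2,Z,I_3$, in this order, where the $I_j$ are unit intervals. The function $z(r):=|K\cap(0,r)|$ sends each inserted interval to its point of insertion. Up to null sets it identifies $K$ with $[0,1]$, preserving measure, and we regard functions on $K$ as functions of $z$. By construction,
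\begin{equation}\label{Mn}
|M_n|\le C\omega_nn^{-2},\qquad\int_{M_n}\sigma=0,\qquad\int_{M_n\cap(0,r)}\sigma=n^{-2}\xi_n(z(r))\quad\text{for } r\in K.
\end{equation}

\emph{The columns.} Divide $J:=(0,7)$ into the unit intervals
$$J_2^+,\ J_2^0,\ J_2^-,\ J_1^+,\ J_1^0,\ J_1^-,\ J_3,$$
in this order, and let $U_0:=J$, $U_1:=J_1^+$, $U_2:=J_2^+$. On $J_1^-=(5,6)$ we use the variable $\tau:=6-s$.

\emph{The data.} Let $\rho:=3$ on $I_1\cup I_2$, $\rho:=1$ on $K$ and $\rho:=0$ elsewhere. Let $q_0:=-\sqrt{6-s}$ on $J_1^-$, $q_0:=-\sqrt{4-s}$ on $J_1^+$ and $q_0:=0$ elsewhere. With $c_j:=\frac{j\delta}2\int_{J_j^-}e^{jq_0}ds$, put
$$p_0:=-\frac1n\ \text{ on } M_n,\qquad p_0:=\frac2j\log\big(1-c_j(1-z(r))\cosh j\big)\ \text{ on } D_j,\qquad p_0:=0\ \text{ elsewhere}.$$

\emph{Two auxiliary functions.} Define
$$Y_n(y):=n^{-2}\int_0^\infty\tau E\big(y-\tfrac1n-\sqrt\tau\big)\,d\tau,\qquad Y:=\sum_{n\ge16}Y_n,$$
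and, for $0<y\le1/20$,
$$\omega(y):=(\log\log(1/y))^{1/2},\qquad\eta(y):=\omega(y)^{-1/2},\qquad\phi_*(y):=\delta^3Y'(y)\,(\sinh1-\eta(y)).$$
The function $Y$ is smooth and vanishes for $y\le0$. On $(0,1/20]$ we have $0<Y^{(i)}(y)\le y^4E^{(i)}(y)$ for $i=0,1,2$, and also $0<\eta<1$ and $0<\eta'(y)\le1/y$. Let $\phi:=0$ on $(-\infty,0]$, $\phi:=-\delta E$ on $[2y_0,+\infty)$, and
$$\phi(y):=\big(1-\psi(y/y_0-1)\big)\phi_*(y)-\psi(y/y_0-1)\,\delta E(y)\qquad\text{for}\quad0<y<2y_0.$$
Then $\phi$ is smooth, because $Y'$ is flat at $0$ and the derivatives of $\eta$ grow at most like powers of $1/y$. Furthermore,
\begin{equation}\label{phi}
|\phi|\le\delta E,\qquad|\phi'|\le C\delta E',\qquad\phi=\phi_*\ \text{ on }(0,y_0],\qquad\phi\le\phi_*\ \text{ on }(0,2y_0].
\end{equation}
Next let $\chi(y):=\sum_{i\ge1}\epsilon_iE(|y|-1/i)$, where the $\epsilon_i>0$ are so small that $\chi$ is smooth and
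\begin{equation}\label{chi}
|\chi'|\le\delta^2,\qquad\chi\le\delta^2E(y_0)^2,\qquad\chi\big(\sqrt{\eta(y)}\big)\le E(y)^2\quad\text{for } 0<y\le y_0.
\end{equation}
The last requirement can be met because the $i$-th term matters only for $y$ bounded away from $0$. The function $\chi$ is nondecreasing in $|y|$ and vanishes only at $y=0$.

\emph{The nonlinearity.} For $j=1,2$ let $\alpha_j:=\one_K-\one_{I_j}$ and $\beta_j:=\one_{J_j^+}-\one_{J_j^-}$. Put
$$\Sigma_1:=M\times J_1^-,\qquad\Sigma_2:=(D_1\times J_1^0)\cup(D_2\times J_2^0),\qquad\Sigma_3:=I_3\times J_3.$$
No two of these three sets share a row or a column. Finally, define
\begin{align*}
f_0(r,s,y)&:=\delta\,\big(1-\psi(|y|-100)\big)\sum_{j=1}^2\alpha_j(r)\beta_j(s)e^{jy},\\
f(r,s,y)&:=f_0(r,s,y)+\one_{\Sigma_1}\delta^2\sigma(r)E(y)+\one_{\Sigma_2}\chi(y)+\one_{\Sigma_3}\phi(y).
\end{align*}
This is a Goursat system: $I$ is partitioned into $I_1,I_2,I_3,K,D_1,D_2$ and $\{\sigma=\pm1\}$, and $J$ into the seven unit intervals. Moreover $|f|,|\partial_yf|\le C\delta\le\delta_0$.

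\begin{Rem}
The terms of $f$ play the following roles. The term $f_0$ makes the primitives of $e^p$ and $e^{2p}$ over $K$ visible on the inserted rows, while exerting no force $\mu$ of its own. The term on $\Sigma_2$ excludes $\zeta_0\le0$. For small $\zeta_0>0$, the term on $\Sigma_1$ forces $p$ to be close to a square wave on $K$, whose frequency tends to infinity as $\zeta_0\to0$. The term on $\Sigma_3$ is tuned so that such a wave narrowly violates the constraint $m_0=0$.
\end{Rem}

Suppose from now on that the system has a $\kappa$-solution. We write
$$\zeta:=\zeta_0,\qquad H_i:=F\one_{\Sigma_i},\qquad H:=H_1+H_2+H_3,\qquad\tilde q:=q+\sum_k\zeta_k\one_{U_k}.$$
Since $|F|\le C\delta$, conditions (G1)--(G3) show, for small $\delta$, that $|q-q_0|\le C\delta$, that $|p|\le4$ on $I$ and $|p|\le3/2$ on $K$, and that $|p+\tilde q|\le90$. For $j=1,2$ let
$$A_j(r):=\int_0^r\alpha_je^{jp},\qquad B_j(s):=\int_0^s\beta_je^{j\tilde q},\qquad w_j:=-\frac2j\log\Big(1+\frac{j\delta}2A_j(r)B_j(s)\Big).$$
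Both $w_j$ and $\cT F$ are $O(\delta)$, so the cut-off in $f_0$ will play no role. Differentiation gives Liouville's identity
\begin{equation}\label{Liou}
w_j=-\cT\bar F_j,\qquad\text{where}\quad\bar F_j:=\delta\alpha_j\beta_je^{j(p+\tilde q+w_j)}.
\end{equation}
We put $\bar u:=p+\tilde q+w_1+w_2$, $\bar F:=\bar F_1+\bar F_2$ and $a_j(z):=\int_z^1e^{jp(z')}dz'$, the last integral being taken over $K$. On $\Sigma_1\cup\Sigma_2\cup\Sigma_3$ we shall compare $u$ with
$$u^0:=\left\{\begin{array}{ll}
\zeta-\frac1n-\sqrt\tau+\Theta & \text{on } M_n\times J_1^-,\\[2mm]
\displaystyle\zeta+\frac2j\log\frac{1-c_j(1-z)\cosh j}{1-c_je^{j\zeta}a_j(z)} & \text{on } D_j\times J_j^0,\\[4mm]
\zeta & \text{on } \Sigma_3,
\end{array}\right.$$
where $z=z(r)$ and
$$\Theta:=-2\log\Big(1-\frac\delta2e^\zeta a_1(z)\int_0^\tau e^{-\sqrt{\tau'}}d\tau'\Big).$$
Note that $0\le\Theta\le C\delta\tau$. In particular $u^0\le\zeta-\frac12\sqrt\tau$ on $\Sigma_1$.

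\begin{Lem}\label{lem-liou}
For small $\delta$ the following hold.
\begin{itemize}
\item[(a)] $B_1(7)=B_2(7)=0$ and $m_1=m_2=0$. Consequently $\bar F=f_0(r,s,\bar u)$ and $\int_J\bar F\,ds=0$.
\item[(b)] $\|u-\bar u\|_\infty\le2\|H\|_1$, and
$$\mu=\int_JH\,ds+O(\delta\|H\|_1),\qquad\nu=\int_IH\,dr+O(\delta\|H\|_1).$$
\item[(c)] For $(r,s)\in\Sigma_1\cup\Sigma_2\cup\Sigma_3$,
$$|u-u^0|(r,s)\le C\Big(\|H\|_1+\int_J|H(r,s')|\,ds'+\int_I|H(r',s)|\,dr'\Big).$$
\end{itemize}
\end{Lem}

\begin{proof}
(a) For given $p$ and $\tilde q$, equation (\ref{G}) has a unique bounded solution on any rectangle with a corner at the origin, by the contraction principle. On $I_1\times J$ only the term of $f_0$ with $j=1$ is present, and on $(I_1\cup I_2)\times(0,3)$ only that with $j=2$. By (\ref{Liou}), $F=\bar F_j$ on $I_j\times J$. Hence for $r\in I_j$ the number $\mu(r)=-\partial_rw_j(r,7)$ has the sign of $-B_j(7)$.

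Suppose that $B_j(7)>0$. Then $p\ge5/2$ on $I_j$ by (G2). Since $|I_j|=|K|$ and $p\le3/2$ on $K$,
$$m_j=\delta\int_{J_j^+}e^{j\tilde q}\int_I\alpha_je^{j(p-\cT F)}\,drds<0,$$
and (G3) gives $\zeta_j\le-1$. On the other hand,
$$B_j(7)=e^{j\zeta}\Big(e^{j\zeta_j}\int_{J_j^+}e^{jq}\,ds-\int_{J_j^-}e^{jq}\,ds\Big),$$
and the ratio of the two integrals is $1+O(\delta)$. Thus $B_j(7)<0$, a contradiction. If $B_j(7)<0$, then in the same way $p\le-5/2$ on $I_j$, $m_j>0$, $\zeta_j\ge1$ and $B_j(7)>0$. Therefore $B_j(7)=0$. This implies $\zeta_j=O(\delta)$, and so $m_j=0$ by (G3). Now $w_2$ vanishes for $s\ge3$ and $w_1$ vanishes for $s\notin(3,6)$, which gives the remaining assertions.

(b) We have
\begin{equation}\label{diff}
\bar u-u=\cT H+\cT(F-H-\bar F),\qquad|F-H-\bar F|=|f_0(r,s,u)-f_0(r,s,\bar u)|\le C\delta|u-\bar u|.
\end{equation}
Hence $\|u-\bar u\|_\infty\le2\|H\|_1$ and $F=H+\bar F+O(\delta\|H\|_1)$, and the formula for $\mu$ follows. Since $H=0$ on $I\times J_j^+$, identity (\ref{Liou}) gives
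$$0=m_j=\frac2j\log\Big(1+\frac{j\delta}2A_j(|I|)\int_{J_j^+}e^{j\tilde q}\,ds\Big)+O(\delta\|H\|_1).$$
Thus $A_j(|I|)=O(\|H\|_1)$. It follows that $\int_I\bar F_j\,dr=-\partial_sw_j(|I|,s)=O(\delta\|H\|_1)$, which proves the formula for $\nu$.

(c) By (b) and (G1), $\bar m$ and $\|q-q_0\|_1$ are $O(\|H\|_1)$. Using $A_j(|I|)=O(\|H\|_1)$ and $B_j(7)=0$, we get, for $r\in Z$ and $s\in J_j^0\cup J_j^-$,
$$A_j(r)=-a_j(z(r))+O(\|H\|_1),\qquad B_j(s)=e^{j\zeta}\int_{J_j^-\cap(s,7)}e^{jq_0}+O(\|H\|_1).$$
On $\Sigma_1\cup\Sigma_2\cup\Sigma_3$ we have $\rho=0$ and $\tilde q=q+\zeta$. The function $u^0$ is obtained from $\bar u$ by replacing $p,q$ by $p_0,q_0$ and dropping these two error terms. So (c) follows from (b) and (G1).
\end{proof}

\begin{Lem}\label{lem-zeta}
For small $\delta$, independently of $y_0$, we have $0<\zeta<2y_0$, $m_0=0$ and
\begin{equation}\label{size}
\|H\|_1+\|H_1\|_\infty+\|u-u^0\|_{L^\infty(\Sigma_1\cup\Sigma_3)}\le C\delta E(\zeta).
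\end{equation}
\end{Lem}

\begin{proof}
By Lemma \ref{lem-liou} (b),
\begin{equation}\label{m0}
m_0=\iint H+O(\delta\|H\|_1).
\end{equation}
If $m_0>0$, then $\zeta\ge1$ by (G3). Hence $u\ge1/2$ and $H_3\le-\delta e^{-2}$ on $\Sigma_3$. As $|H_1|,|H_2|\le\delta^2$, formula (\ref{m0}) gives $m_0<0$, a contradiction. So $m_0\le0$.

Let $N:=\|H_1\|_\infty+\|H_3\|_\infty$. Since $H_2\ge0$, (\ref{m0}) now gives $\|H_2\|_1\le CN+C\delta\|H\|_1$, and thus $\|H\|_1\le CN$. By Lemma \ref{lem-liou} (c), $|u-u^0|\le CN$ on $\Sigma_1\cup\Sigma_3$. On this set $u^0\le\zeta$ and $|H|\le\delta E(u)$, so
$$N\le2\delta E(\zeta+CN)\le2\delta E(\zeta)+C\delta N.$$
This proves (\ref{size}).

Suppose that $\zeta\le0$. Then $H=0$ by (\ref{size}), so on $\Sigma_2$ we have $\chi(u)=0$ and $u=u^0$. Hence $u^0=0$ there, that is,
$$\zeta+\frac2j\log\frac{1-c_j(1-z)\cosh j}{1-c_je^{j\zeta}a_j(z)}=0\qquad\text{for}\quad j=1,2.$$
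This holds for all rational $z\in[0,1]$, and by continuity for all $z$. Taking $z=1$ we get $\zeta=0$, and then $a_j(z)=(1-z)\cosh j$. Thus $e^p=\cosh1$ and $e^{2p}=\cosh2$ almost everywhere on $K$. This is impossible, since $\cosh^21\ne\cosh2$. Therefore $\zeta>0$, and (G3) together with $m_0\le0$ yields $m_0=0$.

Finally, suppose that $\zeta\ge2y_0$. By (\ref{phi}), (\ref{chi}) and (\ref{size}), we have $H_3=-\delta E(\zeta)+O(\delta^2E(\zeta))$ on $\Sigma_3$, while $H_1$, $H_2$ and $\delta\|H\|_1$ are $O(\delta^2E(\zeta))$. Then (\ref{m0}) gives $m_0<0$, again a contradiction.
\end{proof}

In particular, $\zeta$ is as small as we please if $y_0$ is small. In what follows, $Y$, $Y_n$, their derivatives, $\omega$ and $\eta$ are evaluated at $\zeta$, and we put $\xi(z):=\sgn\sin(\omega z)$ for $z\in(0,1)$. Note that $1/\omega=\eta^2$, and that $\zeta\omega\le\eta^2$ for small $\zeta$. Also $Y\le\zeta^2Y'$, because $E(y)=y^2E'(y)$.

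\begin{Lem}\label{lem-weights}
For $i=0,1$ and small $\zeta>0$,
$$Y^{(i)}\ge\zeta^{12}E^{(i)}(\zeta)/C,\qquad\sum_n\omega_nY_n^{(i)}\le C\omega Y^{(i)},\qquad\sum_n\|\xi_n-\xi\|_1Y_n^{(i)}\le C\eta^2Y^{(i)}.$$
\end{Lem}

\begin{proof}
For the first inequality, keep only the term $n=\lceil\zeta^{-2}\rceil$ and the range $\tau\le\zeta^4$, and use $E^{(i)}(\zeta-2\zeta^2)\ge E^{(i)}(\zeta)/C$. The terms with $n\le1/\zeta$ vanish, and
$$\sum_{n>\zeta^{-14}}\omega_nY_n^{(i)}\le E^{(i)}(\zeta)\sum_{n>\zeta^{-14}}\omega_nn^{-2}\le C\zeta^{13}E^{(i)}(\zeta)\le C\zeta Y^{(i)}.$$
For $\zeta^{-1}<n\le\zeta^{-14}$ we have $0\le\omega_n^2-\omega^2\le\log14$, so $0\le\omega_n-\omega\le C/\omega$. The functions $\xi_n$ and $\xi$ can differ only where $\omega z$ is within $\omega_n-\omega$ of $\pi\mathbb{Z}$. Hence $\|\xi_n-\xi\|_1\le C/\omega$ for these $n$. The second and third inequalities follow.
\end{proof}

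\begin{Lem}\label{lem-asym}
If $y_0$ is small enough, then
\begin{gather}
\delta^3Y'\Big(\int_0^1\xi e^p\,dz+O(\eta^2)\Big)+\phi(\zeta)+(1+O(\delta))\|H_2\|_1=0,\label{total}\\
\|e^{-p}\mu-\delta^3Y\xi\|_{L^1(K)}\le C\big(\delta^3\eta^2Y+\|H_2\|_1\big).\label{force}
\end{gather}
\end{Lem}

\begin{proof}
Let $H^0:=\one_{\Sigma_1}\delta^2\sigma E(u^0)$. By (\ref{phi}) and (\ref{size}), the differences $H_1-H^0$ and $H_3-\phi(\zeta)\one_{\Sigma_3}$ are bounded by $CE'(3\zeta/2)E(\zeta)\le C\zeta^{-2}E(\zeta)^{5/3}$. In view of the first inequality of Lemma \ref{lem-weights}, for small $y_0$ we have
\begin{equation}\label{negl}
\|H_1-H^0\|_1+\|H_3-\phi(\zeta)\one_{\Sigma_3}\|_1+E(\zeta)^2\le\delta^3\zeta Y.
\end{equation}

The function $H^0$ vanishes unless $\tau\le4\zeta^2$. In this range $\Theta=\delta\tau(a_1(z)+O(\zeta))$ and $0\le\Theta\le C\zeta\sqrt\tau$. Replacing $\sqrt\tau$ by $(1-C\zeta)\sqrt\tau$ in the definition of $Y_n$ multiplies $Y_n$ and $Y_n'$ by $(1-C\zeta)^{-4}$. Since $E$ and $E'$ are nondecreasing in the relevant range, it follows that
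$$\int_0^{4\zeta^2}\tau E^{(i)}\big(\zeta-\tfrac1n-\sqrt\tau+\lambda\Theta\big)\,d\tau=(1+O(\zeta))\,n^2Y_n^{(i)}\qquad\text{for}\quad\lambda\in[0,1],\quad i=0,1.$$
We use this for $i=0$ with $\lambda=1$, and for $i=1$ with an integration over $\lambda$. For $r\in M_n$ we obtain
\begin{align*}
\int_{J_1^-}\tau E(u^0)\,ds&=(1+O(\zeta))\,n^2Y_n,\\
\int_{J_1^-}E(u^0)\,ds&=\int_0^\infty E\big(\zeta-\tfrac1n-\sqrt\tau\big)\,d\tau+\delta\big(a_1(z(r))+O(\zeta)\big)\,n^2Y_n'.
\end{align*}
By (\ref{Mn}) and Fubini's theorem, $\int_{M_n}\sigma(r)a_1(z(r))\,dr=n^{-2}\int_0^1\xi_ne^p\,dz$. Summing over $n$, and using (\ref{Mn}) and Lemma \ref{lem-weights}, we find that
\begin{gather}
\iint H^0=\delta^3Y'\Big(\int_0^1\xi e^p\,dz+O(\eta^2)\Big),\qquad\iint\tau|H^0|\le C\delta^2\omega Y,\label{H0a}\\
\int_0^6\cT H^0(r,s)\,ds=\int_0^r\!\!\int_J\tau H^0=\delta^2\sum_nY_n\xi_n(z(r))+O(\delta^2\zeta\omega Y)\qquad\text{for}\quad r\in K.\label{H0b}
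\end{gather}

We next estimate the continuous function $\varrho:=\bar u-u$ for $s\le6$. Put
$$\varrho_*(s):=\sup_r|\varrho(r,s)|,\qquad\Lambda(s):=\int_I\int_0^s|H^0|,\qquad\epsilon:=\delta^3\zeta Y+\|H_2\|_1.$$
The function $\Lambda$ vanishes for $s\le6-4\zeta^2$, and $\int_0^6\Lambda=\iint\tau|H^0|\le C\delta^2\omega Y$. By (\ref{diff}) and (\ref{negl}),
$$|\varrho-\cT H^0|(r,s)\le\epsilon+C\int_0^s\varrho_*,\qquad|\cT H^0|(r,s)\le\Lambda(s).$$
The Gronwall inequality gives $\int_0^s\varrho_*\le C\epsilon+C\int_0^s\Lambda$. Hence, for every $r$,
\begin{equation}\label{gron}
\int_0^6\varrho_*\,ds\le C(\epsilon+\delta^2\omega Y),\qquad\int_0^6|\varrho-\cT H^0|\,ds\le C(\epsilon+\delta^2\zeta^2\omega Y).
\end{equation}

The function $F-H-\bar F$ vanishes for $s>6$, and $\iint\bar F=0$. By (\ref{diff}) and the first bound in (\ref{gron}),
$$0=m_0=\iint H+O\big(\delta\|H_2\|_1+\delta^3\omega Y\big).$$
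Together with (\ref{negl}), (\ref{H0a}) and $Y\le\zeta^2Y'$, this proves (\ref{total}).

Now let $r\in K$. On this row $H=0$ and $\int_J\bar F\,ds=0$, so
$$\mu(r)=\sum_{j=1}^2\int_0^6\bar F_j\,(e^{-j\varrho}-1)\,ds.$$
By Lemma \ref{lem-liou} (b), (\ref{size}) and (\ref{negl}), we have $\varrho^2\le CE(\zeta)^2\le C\epsilon$. The second bound in (\ref{gron}) thus gives
$$\mu(r)=-\int_{6-4\zeta^2}^6\bar F_1\,\cT H^0\,ds+O(\delta\epsilon+\delta^3\zeta^2\omega Y).$$
In this range of $s$ we have $w_1=O(\zeta)$, because $B_1(6)=0$. We also have $\tilde q=O(\zeta)$, by (G1), Lemma \ref{lem-liou} (b) and (\ref{size}). Therefore $\bar F_1=-\delta e^{p(r)}(1+O(\zeta))$ there. Using $|\cT H^0|\le\Lambda$ and (\ref{H0b}), we get
$$e^{-p(r)}\mu(r)=\delta^3\sum_nY_n\xi_n(z(r))+O\big(\delta^3\zeta\omega Y+\delta\|H_2\|_1\big).$$
Inequality (\ref{force}) now follows from Lemma \ref{lem-weights}.
\end{proof}

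\begin{proof}[Proof of Theorem \ref{th-goursat}]
We show that the assumed $\kappa$-solution leads to a contradiction when $y_0$ is small. By Lemma \ref{lem-liou} (b) and (\ref{size}), $\bar m\le E(\zeta)$ and $|\mu|\le E(\zeta)$ on $K$. So (G2) gives
\begin{equation}\label{box}
|p|\le1+C\zeta\quad\text{on } K,\qquad|p+\sgn\mu|\le C\zeta\quad\text{on } K\cap\{\mu\ne0\}.
\end{equation}
Let $\Delta:=\int_0^1|e^p-e^{-\xi}|\,dz$. By the first bound in (\ref{box}), $\xi(e^p-e^{-\xi})=|e^p-e^{-\xi}|+O(\zeta)$. Moreover,
\begin{equation}\label{wave}
e^{-j\xi}=\cosh j-\xi\sinh j,\qquad\Big|\int_z^1\xi\,dz'\Big|\le\frac\pi\omega=\pi\eta^2\quad\text{for } z\in[0,1].
\end{equation}
Hence $\int_0^1\xi e^p\,dz=\Delta-\sinh1+O(\eta^2)$, and (\ref{total}) takes the form
\begin{equation}\label{final}
\delta^3Y'\big(\Delta-\eta+O(\eta^2)\big)+(1+O(\delta))\|H_2\|_1=\phi_*(\zeta)-\phi(\zeta).
\end{equation}

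We claim that $H_2\le E(\zeta)^2$. If $\zeta\ge y_0$, this is contained in (\ref{chi}). If $\zeta<y_0$, the right side of (\ref{final}) vanishes, and therefore $\Delta\le2\eta$. By (\ref{wave}), $a_j(z)=(1-z)\cosh j+O(\eta)$ for $j=1,2$, and so $u^0=O(\eta)$ on $\Sigma_2$. Since $\chi(y)\le\delta^2|y|$, Lemma \ref{lem-liou} (c) and (\ref{size}) give
$$\|u\|_{L^\infty(\Sigma_2)}\le C\eta+C\delta^2\|u\|_{L^\infty(\Sigma_2)}.$$
Thus $|u|\le C\eta\le\sqrt\eta$ on $\Sigma_2$, and the claim follows from the last inequality in (\ref{chi}).

By the claim and (\ref{negl}), $\|H_2\|_1\le2\delta^3\zeta Y$. Inequality (\ref{force}) then shows that $\sgn\mu=\xi$ on $K$ outside a set of measure at most $C\eta^2$. In view of (\ref{box}), this gives $\Delta\le C\eta^2$. The left side of (\ref{final}) is therefore at most $\delta^3Y'(C\eta^2-\eta)$, which is negative for small $y_0$. The right side is nonnegative by (\ref{phi}). This contradiction proves the theorem.
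\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Take $I$ and $J$ from Theorem \ref{th-goursat}, and let $\kappa$ and $\delta_0$ correspond to $I$, $J$ and $\varepsilon$ by Theorem \ref{th-red}. Theorem \ref{th-goursat} supplies a Goursat system without $\kappa$-solutions. By Theorem \ref{th-red} there is a cell problem with $G_{ij}'\ge-\varepsilon$ and without bounded solutions. Theorem \ref{th-auto} now yields $g$ and $h$.
\end{proof}

\begin{Rem}
The forcing term obtained in this way is bounded and measurable, but discontinuous. We do not know whether Theorem \ref{th-main} holds with a continuous $h$.
\end{Rem}

\section{Applications}

We return to the two questions raised in the introduction.

\subsubsection*{Bounded nonlinearities at resonance}

The first application concerns the validity of the Landesman--Lazer principle for (\ref{W}).

\begin{Th}\label{th-LL}
For every $\varepsilon\in(0,1)$ there are $h\in L^\infty(\Omega)$ and a smooth, bounded, globally Lipschitz function $g$ with $g'\ge-\varepsilon$ and limits $g_\pm=\pm\pi/2$, such that (\ref{LL}) and (\ref{BB}) hold and (\ref{W}) has no weak solution.
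\end{Th}

\begin{proof}
Apply Theorem \ref{th-main} to $g_0=\arctan$. Since $\|h\|_\infty<1$, condition (\ref{BB}) holds, and the left side of (\ref{LL}) is at least $(\pi/2-1)\iint|v|\,dxdt$.
\end{proof}

\begin{Rem}
For these $g$ and $h$ the Cauchy problem is globally well posed in $L^2(0,\pi)\times H^{-1}(0,\pi)$, and its translation operator over one period has no fixed point. This is not caused by a loss of \emph{a priori} bounds. By Lemma \ref{lem-apriori}, the periodic solutions corresponding to the nonlinearities $(1-\theta)g_0+\theta g$, $\theta\in[0,1]$, are uniformly bounded in $L^\infty(\Omega)$, and by \cite{BB} a solution exists for $\theta=0$. So the continuation argument used in \cite{Kok} for compact semigroups cannot be extended to (\ref{W}) in the same generality.
\end{Rem}

\subsubsection*{Asymptotically linear nonlinearities without resonance}

Regard $\Box$ as a self-adjoint operator in $L^2(\Omega)$. Its spectrum consists of the eigenvalues $j^2-k^2$, where $j\ge1$ and $k\ge0$, and none of them lies in $(-3,0)$. Thus $\Box+\lambda$ has a bounded inverse for $\lambda\in(0,3)$.

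\begin{Th}\label{th-range}
For any $\lambda\in(0,3)$ and $\varepsilon>0$ there is a smooth compactly supported function $g_1$, with $|g_1|\le\varepsilon$ and $\lambda+g_1'\ge-\varepsilon$, such that the range of the operator
$$u\mapsto\Box u+\lambda u+g_1(u),\qquad u\in D(\Box),$$
is a dense proper subset of $L^2(\Omega)$. In particular, this range is not closed.
\end{Th}

\begin{proof}
Apply Theorem \ref{th-main} to $g_0(y)=\lambda y$ and put $g_1:=g-g_0$. The function $h$ does not belong to the range. Since $g$ is globally Lipschitz and $g_1$ is bounded, the range is dense by the theorem of Willem \cite{Wi} and Hofer \cite{Ho} quoted in the introduction.
\end{proof}

\end{document}
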